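# A short proof of the Han–Park theorem on strongly divisible modules of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Park showed that each solution of an explicit system of linear equations and inequalities gives a strongly divisible module, and hence a Galois-stable lattice in a two-dimensional semi-stable representation of $G_{\mathbf Q_{p^f}}$. We give a short proof of their theorem, with the same hypotheses and the same modules. Its only arithmetic input is Hermite interpolation. As a by-product, we prove the first part of their conjecture that the construction is exhaustive.

## 1. Introduction

**Previous results.** For $G_{\mathbf Q_p}$ and Hodge–Tate weights $(0,r)$ with $r<p-1$, explicit strongly divisible modules were constructed by Breuil–Mézard [BM] for odd $r$, and by Guerberoff–Park and Lee–Park [GP, LP] for even $r$. Reductions in larger weights, still over $\mathbf Q_p$, were computed by other methods in [BLL, CG1, CG2].

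Han and Park [HP, Theorem 1.1.4 and §5.2] treated every unramified field $\mathbf Q_{p^f}$. Theirs is the only proof of this theorem that I know. It describes the whole filtration using determinant and block-matrix identities, and then computes the matrix of Frobenius in each of many cases [HP, §§3–4].

**What is new.** Three observations replace these computations.

1. Only one vector of the filtration has to be constructed. An exterior product then reduces strong divisibility to a bound on a single coordinate.
2. The vector and the bound both come from one interpolation lemma.
3. The substitution $\log z\mapsto \log z/(1+x^{-1}\log z)$ turns the harder half of the parameter range into the easier half.

Sections 3–5 contain the complete proof and use no result of [HP]. Section 6, which is not needed for that proof, establishes [HP, Conjecture 1.1.5(i)]. I do not treat part (ii) of the conjecture, or the separate computation of reductions modulo $p$ in [HP].

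The modules, including their definition by Padé approximants, are due to Han and Park. Lemma 1 is an integral form of the classical argument behind the Hermite–Mahler approximations to the exponential and the logarithm.

## 2. Statements

Let $p$ be odd. Let $E/\mathbf Q_{p^f}$ be finite, with ring of integers $\mathcal O$, uniformizer $\varpi$, and valuation $v$ normalized by $v(p)=1$. For $c\in v(E^\times)$, write $p^c$ for an element of $E$ of valuation $c$. Indices $j$ run over $\mathbf Z/f$. Fix integers $1\le r_j\le r\le p-2$.

### Strongly divisible modules

For $\lambda\in E^\times$ and $\mathfrak L_j\in E\cup\{\infty\}$, let $D=D(\lambda,\mathfrak L)=\bigoplus_jD_j$, where $D_j=E\eta_1\oplus E\eta_2$. Define $\phi:D_j\to D_{j+1}$ and $N:D_j\to D_j$ by
$$\phi\eta_1=p\lambda\eta_1,\qquad \phi\eta_2=\lambda\eta_2,\qquad N\eta_1=\eta_2,\qquad N\eta_2=0.$$
The filtration of $D_j$ has jumps $0$ and $r_j$. Its line is spanned by $\eta_1+\mathfrak L_j\eta_2$, or by $\eta_2$ if $j\in J_0:=\{j:\mathfrak L_j=\infty\}$. The only nonzero proper $(\phi,N)$-submodule is $\bigoplus_j E\eta_2$. So $D$ is weakly admissible exactly when
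$$f\,v(\lambda)=\tfrac12\sum_j(r_j-1)\ \ge\ \sum_{j\in J_0}r_j.\tag{1}$$

Breuil's ring with coefficients in $\mathcal O$ is a product of $f$ copies of
$$S=\Big\{\sum_{i\ge0}a_i\frac{(u-p)^i}{i!}:\ a_i\in\mathcal O,\ a_i\to0\Big\}.$$
The ring $S$ has $\mathcal O$-linear operators $\phi:u\mapsto u^p$ and $N=-u\,d/du$. The ideal $\mathrm{Fil}^iS$ consists of the series vanishing to order at least $i$ at $u=p$. Put $\gamma=(u-p)^p/p$.

Following [Br1], let $\mathcal D=\bigoplus_j\mathcal D_j$ with $\mathcal D_j=S\otimes_{\mathcal O}D_j$. It carries $\phi\otimes\phi$, $N\otimes1+1\otimes N$, and the filtration
$$\mathrm{Fil}^0\mathcal D=\mathcal D,\qquad \mathrm{Fil}^{i+1}\mathcal D=\{G:\ NG\in \mathrm{Fil}^i\mathcal D,\ G|_{u=p}\in \mathrm{Fil}^{i+1}D\}.$$
Let $\mathfrak M=\bigoplus_j\mathfrak M_j$, where $\mathfrak M_j$ is the $S$-span of a basis of $\mathcal D_j$. Put $\mathrm{Fil}^i\mathfrak M=\mathfrak M\cap\mathrm{Fil}^i\mathcal D$ and $\phi_i=p^{-i}\phi$. Then $\mathfrak M$ is *strongly divisible of weight $r$* if it is stable under $\phi$ and $N$, and the $S$-span of $\phi_r(\mathrm{Fil}^r\mathfrak M)$ equals $\mathfrak M$. The other axioms in the abstract definition are inherited from $\mathcal D$.

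As in [HP], the passage to Galois representations uses two standard theorems. A weakly admissible $D$ corresponds to a semi-stable representation $V^*_{\rm st}(D)$ [CF]. For $r\le p-2$, a strongly divisible $\mathfrak M\subset\mathcal D$ gives a Galois-stable lattice $T^*_{\rm st}(\mathfrak M)$ in it [Br2, Li].

### The Han–Park construction

Let $1\le n\le p-2$. A *type* is an element $k\in\{\frac12,1,\dots,n+\frac12,\infty\}$. Call it *low* if $k\le n/2$, *high* if $n/2<k\le n$, and *degenerate* if $k>n$. For finite $k$, put $s=(-1)^{2k}$.

A triple $(T,T',t)$, where $t=\infty$ is allowed, *has type $k$* if $T,T'\le0$ and the following hold.

| Type | Equation (A) | Inequalities (B) |
|---|---|---|
| low | $T+sT'=2\lceil k\rceil-n-1$ | $T\le t$; also $T'\ge-1$ if $k\ne\frac12$ |
| high | $T+sT'=2\lceil k\rceil-n-1+2t$ | $t\le T$; also $t<0$ and $T'\ge-1$ if $k<n$; also $T\le t+n$ if $k=n$ |
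| $n+\frac12$ | $T-T'=n+1$ | $T\ge t+n$ |
| $\infty$ | $T-T'=n+1$ | none |

These are conditions **A** and **B** of [HP].

To $n$, $k$ and $x\in E$, attach a rational function $\delta(z)$. For degenerate $k$, put $\delta=-x$. Otherwise let
$$l=\lceil k\rceil\ \text{ if }k\le\lfloor n/2\rfloor+1,\qquad l=n+1-\lceil k\rceil\ \text{ otherwise},$$
and let $x+\delta$ be the Padé approximant $Q/P$ defined by
$$P\ne0,\qquad \deg P\le l-1,\qquad \deg Q\le n-l,\qquad Q\equiv(x+\log z)P \pmod{(z-1)^n}.$$
Such a pair exists by counting dimensions. The quotient is unique, because $Q_1P_2-Q_2P_1$ has degree less than $n$ and is divisible by $(z-1)^n$.

A *datum* consists of types $k_j$ and elements $x_j\in E$ and $\Theta_j,\Lambda_j\in E^\times$ such that $(v(\Theta_j),v(\Theta_{j+1}),v(x_j))$ has type $k_j$ for $n=r_j$, and
$$v(\Lambda_j)=\tfrac12\big(r_j-1-v(\Theta_j)+v(\Theta_{j+1})\big).$$
Let $\delta_j$ be the function attached to $r_j,k_j,x_j$. Choose $\lambda$ with $\lambda^f=\prod_j\Lambda_j$, enlarging $E$ if necessary. Choose $\theta_j\in E^\times$ with $\lambda\theta_j=\Lambda_j\theta_{j+1}$. Let $(\varrho_j)$ be the unique solution of
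$$p(\varrho_j-x_j)=\varrho_{j-1}+\delta_{j-1}(0).\tag{2}$$
Put $\mathfrak L_j=\varrho_j$ if $k_j\neq\infty$, and $\mathfrak L_j=\infty$ otherwise. Set $D=D(\lambda,\mathfrak L)$, and let $\mathfrak M_j\subset\mathcal D_j$ have basis
$$e_{1,j}=\theta_j\Big(\eta_1+\frac{\varrho_{j-1}+\delta_{j-1}(\gamma)}p\,\eta_2\Big),\qquad e_{2,j}=\theta_j\Theta_j\eta_2 .$$
In [HP], our $k_j$ and $\delta_j(z)$ are written $k'_j$ and $\Delta^{(j)}(z-1)$.

**Theorem A (Han–Park).** *For every datum, $\delta_j\in E+z\mathcal O[[z]]$, so the construction makes sense. The module $D$ is weakly admissible, and $\mathfrak M$ is strongly divisible of weight $r$ in $\mathcal D$. Hence $T^*_{\rm st}(\mathfrak M)$ is a Galois-stable lattice in $V^*_{\rm st}(D)$.*

Han and Park also assume the inequality in (1). We will see that it is automatic.

**Theorem B.** *Every weakly admissible $D(\lambda,\mathfrak L)$ over $E$ comes from a datum over $E$.*

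After enlarging $E$, every two-dimensional semi-stable non-crystalline representation with labelled weights $(0,r_j)$ comes from some $D(\lambda,\mathfrak L)$ [Do]. So Theorem B is [HP, Conjecture 1.1.5(i)].

## 3. Preliminaries

Put $z=u/p$. Let $\mathcal O\langle z\rangle$ be the ring of power series over $\mathcal O$ whose coefficients tend to zero. Since $v(p^i/i!)\ge\min(i,p-1)$, we have $S\subset\mathcal O\langle z\rangle$ and
$$S=\mathcal O[u]_{\deg<i}\oplus\mathrm{Fil}^iS,\qquad \mathrm{Fil}^iS\subset p^i\mathcal O\langle z\rangle\qquad(0\le i\le p-1).\tag{3}$$

In $S$ we have $\gamma^i\to0$ and $u^p/p\equiv\gamma\pmod p$. So $\phi$ extends to a ring homomorphism $\mathcal O[[z]]\to S$ with $z\mapsto u^p/p$, and
$$\phi(F)\equiv F(\gamma)\pmod{pS}\qquad\text{for }F\in\mathcal O[[z]].\tag{4}$$
In particular, $\phi_i(\mathrm{Fil}^iS)\subset S$ for $i\le p-1$, and $\phi_1(u-p)=\phi(z-1)$ is a unit. From $\gamma=p^{p-1}(z-1)^p$ and $N\gamma=-p(\gamma+(u-p)^{p-1})$ we get
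$$\phi(\gamma)\in p^2S,\qquad N\gamma\in pS.\tag{5}$$

Fix $1\le n\le p-2$. Let $A=\mathcal O[z]/(z-1)^n$ and $L=\log z\in A$. From now on, $\equiv$ without a modulus means equality of images in $A[1/p]$.

**Lemma 1.** *Let $I\subset I'\subset\{0,\dots,p-1\}$ with $|I|+|I'|=n$, and let $\ell\in L+\varpi A$. Then the elements $z^i\ell$ $(i\in I)$ and $z^i$ $(i\in I')$ form an $\mathcal O$-basis of $A$.*

*Proof.* By Nakayama's lemma we may assume $\ell=L$. For a polynomial $q$ over $\mathcal O$ of degree less than $n$, the map
$$F\longmapsto \big(q(z\,d/dz)F\big)(1)$$
is a linear form $A\to\mathcal O$. It sends $z^i$ to $q(i)$ and $z^iL$ to $q'(i)$. The elements of $I'$ are distinct modulo $p$. By Hermite interpolation, we can therefore prescribe the $n$ values $q'(i)$ $(i\in I)$ and $q(i)$ $(i\in I')$ arbitrarily in $\mathcal O$. So our $n$ elements have a dual family of linear forms, and hence are a basis. ∎

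## 4. The key estimate

Let $\Theta,\Theta'\in E^\times$ and $x\in E$ have valuations $(T,T',t)$ of type $k$, and let $\delta$ be the attached function. Put
$$\mu=\tfrac12(n-1+T-T'),\qquad \mathcal F=\{(a,b)\in S^2:\ \Theta b\equiv(x+L)a\}.$$
If $k=\infty$, define $\mathcal F$ by the condition $a\equiv0$ instead.

**Proposition 2.** *We have $0\le\mu\in v(E^\times)$ and $\delta\in E+z\mathcal O[[z]]$. Moreover:*

(a) *Some $(a,b)\in\mathcal F$ satisfies $a\in p^\mu\mathcal O[[z]]^\times$ and $\Theta b/a-x-\delta\in p\Theta'\mathcal O[[z]]$.*

(b) *Every $(a,b)\in\mathcal F$ satisfies $a\in p^\mu\mathcal O[[z]]$.*

*Proof.* For degenerate types, $\mu=n$ and $\delta=-x$, and the pair $((u-p)^n,0)$ proves (a). We prove (b) for these types in Step 4.

For high types we may assume $t<0$. Indeed, by (A) and (B), the only exception is $n=k=1$ with $T=T'=t=0$. That triple also has type $\frac12$, with the same $\delta$.

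**Step 1: common coordinates for low and high types.** Define:

| | $\epsilon$ | $\alpha$ | $\beta$ | $d$ |
|---|---|---|---|---|
| low | $0$ | $0$ | $T$ | $\lceil k\rceil-1$ |
| high | $1/x$ | $T-t$ | $t$ | $n-\lceil k\rceil$ |

Put $d'=n-1-d$. In both rows, $\epsilon\in\varpi\mathcal O$, $\alpha\ge0\ge\beta$ and $0\le d\le d'$. Set
$$Y=\Theta b-xa,\qquad X=a+\epsilon Y,\qquad \ell=\frac{L}{1+\epsilon L}\in L+\varpi A.$$
For low types $(X,Y)=\big(a,\ \Theta(b-\frac x\Theta a)\big)$, with $x/\Theta\in\mathcal O$. For high types $(X,Y)=\big(\frac\Theta xb,\ x(\frac\Theta xb-a)\big)$, with $\Theta/x\in\mathcal O$. The condition defining $\mathcal F$ is $Y\equiv L(X-\epsilon Y)$. So in both cases, in the new coordinates,
$$\mathcal F=\{(X,Y)\in p^\alpha S\times p^\beta S:\ Y\equiv\ell X\}.\tag{6}$$

Let $h=(\beta+d')-(\alpha+d)$. Equation (A) says that $h=-sT'$ for low types and $h=sT'$ for high types. Also $(\alpha+d)+(\beta+d')=n-1+T$. Therefore
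$$|h|=-T',\qquad \mu=\max(\alpha+d,\ \beta+d').\tag{7}$$
In particular, $0\le\mu\in v(E^\times)$.

**Step 2: proof of (a).** Expand $\ell$ in the basis of Lemma 1 with $I=\{1,\dots,d\}$ and $I'=\{0,\dots,d'\}$. This gives unique $P,R\in\mathcal O[z]$ with
$$P(0)=1,\qquad\deg P\le d,\qquad\deg R\le d',\qquad R\equiv\ell P.$$
Since $p^dP$ and $p^{d'}R$ lie in $\mathcal O[u]$, the pair $(X,Y)=p^\mu(P,R)$ lies in $\mathcal F$ by (6) and (7). For this pair,
$$a=p^\mu(P-\epsilon R)\in p^\mu\mathcal O[[z]]^\times,\qquad \frac{\Theta b}a-x=\sigma_\epsilon:=\frac R{P-\epsilon R}\in\mathcal O[[z]].$$

It remains to compare $\sigma_\epsilon$ with $\delta$. For fixed $n$ and $d$, the definition of $\sigma_\epsilon$ makes sense for every $\epsilon\in\varpi\mathcal O$. The linear system defining $P$ and $R$ has unit determinant, so
$$\sigma_{\epsilon_1}-\sigma_{\epsilon_2}\in(\epsilon_1-\epsilon_2)\mathcal O[[z]].\tag{8}$$
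For $\epsilon=0$, the function $x+\sigma_0=(xP+R)/P$ is the Padé approximant with $l=d+1$. For $\epsilon=1/x$, the function $x+\sigma_\epsilon=xP/(P-\epsilon R)$ is the one with $l=d'+1$.

By the definition of $l$, it follows that $\delta=\sigma_\epsilon$ for low types, and for high types with $d'-d\le1$. For high types with $d'-d\ge2$, we have $\delta=\sigma_0$. In that case
$$-2t=(d'-d)-h-T\ge2+T',$$
so $v(\epsilon)\ge1+T'/2\ge1+T'$. Then (8) gives $\sigma_\epsilon-\delta\in p\Theta'\mathcal O[[z]]$. This proves (a), and shows that $\delta\in\mathcal O[[z]]$ for low and high types.

**Step 3: proof of (b) for $\frac12<k<n$.** Here $|h|\le1$, by (B) and (7). Take $i=d$ if $h\le0$, and $i=d+1$ if $h>0$. By (7),
$$\alpha+i\ge\mu,\qquad \beta+n-i\ge\mu.$$
Also $i\le n-i$, because $h>0$ forces $d'-d>\alpha-\beta\ge0$.

Let $(X,Y)\in\mathcal F$. By (3), modulo $p^\mu\mathcal O\langle z\rangle$ the series $X$ and $Y$ are congruent to polynomials $X_0,Y_0\in E[z]$ with $\deg X_0<i$ and $\deg Y_0<n-i$. Thus $Y_0-\ell X_0\in p^\mu A$. Apply Lemma 1 with $I=\{0,\dots,i-1\}$ and $I'=\{0,\dots,n-i-1\}$. It shows that all coefficients of $X_0$ and $Y_0$ lie in $p^\mu\mathcal O$. The same then holds for $X$, $Y$ and $a=X-\epsilon Y$.

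**Step 4: proof of (b) for $k=\frac12$ and $k\ge n$.** If $k=\frac12$, then $\mu=0$ and there is nothing to prove. If $k=\infty$, then $a\in\mathrm{Fil}^nS$ and (3) applies.

If $k\in\{n,n+\frac12\}$, then (A) and (B) give $\mu=\min(T-t,n)$. Write $a=a_0+a_1$, with $a_0$ a polynomial of degree less than $n$ and $a_1\in\mathrm{Fil}^nS$. Then
$$a_0\equiv(\Theta/x)\,b\,(1+L/x)^{-1}\in p^{T-t}A,$$
so $a_0\in p^{T-t}\mathcal O[z]$. By (3), $a_1\in p^n\mathcal O\langle z\rangle$. ∎

## 5. Proof of Theorem A

Fix $j$ and put $n=r_j$. We first describe the filtration of $\mathcal D_j$ by expanding at $z=1$. The module $E[[z-1]]\otimes D_j$ has a basis killed by $N$:
$$(\xi_1,\xi_2)=\begin{cases}(\eta_1+(\mathfrak L_j+\log z)\eta_2,\ \eta_2)&\text{if }\mathfrak L_j\ne\infty,\\ (\eta_2,\ \eta_1+(\log z)\eta_2)&\text{if }\mathfrak L_j=\infty.\end{cases}$$
At $z=1$, the vector $\xi_1$ spans the Hodge line. The operator $N=-z\,d/dz$ lowers any positive order of vanishing at $z=1$ by exactly one. By induction on $i$, an element $c_1\xi_1+c_2\xi_2$ of $\mathcal D_j$ therefore lies in $\mathrm{Fil}^i\mathcal D_j$ if and only if
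$$\operatorname{ord}_{z=1}c_1\ge i-n\quad\text{and}\quad\operatorname{ord}_{z=1}c_2\ge i.\tag{9}$$

**Proposition 3.** *Keep the notation of §4. Let $\varrho\in E$, and suppose $\mathfrak L_j=\varrho$ if $k\ne\infty$ and $\mathfrak L_j=\infty$ if $k=\infty$. Let $g\in p^{-1}\gamma S$. Let $\theta,\theta'\in E^\times$ be such that $\Lambda=\lambda\theta/\theta'$ has valuation $n-1-\mu$. Let $\mathfrak N\subset\mathcal D_j$ and $\mathfrak N'\subset\mathcal D_{j+1}$ have $S$-bases*
$$\begin{aligned}e_1&=\theta\big(\eta_1+(\varrho-x+g)\eta_2\big),&e_2&=\theta\Theta\eta_2,\\ e_1'&=\theta'\big(\eta_1+p^{-1}(\varrho+\delta(\gamma))\eta_2\big),&e_2'&=\theta'\Theta'\eta_2.\end{aligned}$$
*Then the $S$-span of $\phi_n(\mathrm{Fil}^n\mathfrak N)$ is $\mathfrak N'$.*

*Proof.* With $Y=\Theta b-xa$, we have $ae_1+be_2=\theta\big(a\eta_1+((\varrho+g)a+Y)\eta_2\big)$. Since $g\equiv0$, (9) identifies $\mathrm{Fil}^n\mathfrak N$ with $\mathcal F$. Applying $\phi$ gives
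$$\phi(ae_1+be_2)=p\Lambda\phi(a)\,e_1'+\frac\Lambda{\Theta'}\Big(\phi(Y)+\big(\phi(g)-\delta(\gamma)\big)\phi(a)\Big)e_2'.\tag{10}$$
The determinant of $\phi$ in these bases is $p\Lambda^2\Theta/\Theta'$, which has valuation $n$. If $G_1,G_2\in\mathcal F$, then $\det(G_1,G_2)\equiv0$, so this determinant lies in $\mathrm{Fil}^nS$. Hence
$$\phi_nG_1\wedge\phi_nG_2=(\text{unit})\cdot\phi_n\big(\det(G_1,G_2)\big)\,e_1'\wedge e_2'\ \in\ S\,e_1'\wedge e_2'.\tag{11}$$

*Containment.* Let $F=(a,b)$ be the vector of Proposition 2(a). Since $v(p^{1-n}\Lambda)=-\mu$, formula (10) shows that $\phi_nF$ is a unit times $e_1'+\kappa e_2'$, where
$$\kappa=\frac{\phi(Y/a-\delta)+\big(\phi(\delta)-\delta(\gamma)\big)+\phi(g)}{p\Theta'}.$$
The first term of the numerator lies in $p\Theta'S$ by Proposition 2(a). The other two lie in $pS\subset p\Theta'S$, by (4) and (5). So $\kappa\in S$.

Now let $G\in\mathcal F$ be arbitrary, and write $\phi_nG=b_1e_1'+b_2e_2'$. Proposition 2(b) and (10) give $b_1\in S$. Applying (11) to $F$ and $G$ gives $b_2-\kappa b_1\in S$. Thus $\phi_nG\in\mathfrak N'$.

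*Generation.* We use a standard freeness argument over $\mathcal O[[u]]\subset S$. The module $\mathcal F_0=\mathcal F\cap\mathcal O[[u]]^2$ is the kernel of a linear map $\mathcal O[[u]]^2\to A[1/p]$, which is surjective after inverting $p$. The image has no $\varpi$-torsion, so $\mathcal F_0/\varpi\mathcal F_0$ embeds in $(\mathcal O/\varpi)[[u]]^2$. By Nakayama's lemma, $\mathcal F_0$ has two generators $G_1,G_2$.

Their determinant divides $(u-p)^{2n}$, because $\mathcal F_0\supset(u-p)^n\mathcal O[[u]]^2$. So it is a unit times a power of the prime $u-p$, and the exponent is $\dim_EA[1/p]=n$. By (11), $\phi_nG_1$ and $\phi_nG_2$ form a basis of $\mathfrak N'$. ∎

*Proof of Theorem A.* Proposition 2 gives $\delta_j\in E+z\mathcal O[[z]]$. Let $\mu_j$ be the value of $\mu$ at the index $j$. Then $\mu_j\ge0$ for all $j$, and $\mu_j=r_j$ for $j\in J_0$. Summing over $j$ gives
$$f\,v(\lambda)=\tfrac12\sum_j(r_j-1)=\sum_j\mu_j\ge\sum_{j\in J_0}r_j.$$
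So $D$ is weakly admissible.

By (2), Proposition 3 applies to $\mathfrak M_j$ and $\mathfrak M_{j+1}$, with $g=(\delta_{j-1}(\gamma)-\delta_{j-1}(0))/p$. Thus $\phi_n(\mathrm{Fil}^n\mathfrak M_j)$ spans $\mathfrak M_{j+1}$. Since $(u-p)^n\mathfrak M_j\subset\mathrm{Fil}^n\mathfrak M_j$ and $\phi_1(u-p)$ is a unit, $\mathfrak M$ is stable under $\phi$.

Modulo $\mathrm{Fil}^rS\cdot\mathfrak M_j$, every element of $\mathfrak M_j$ has coordinates in $\mathcal O[u]$. So (9) gives
$$\mathrm{Fil}^r\mathfrak M_j=(u-p)^{r-n}\,\mathrm{Fil}^n\mathfrak M_j+\mathrm{Fil}^rS\cdot\mathfrak M_j.$$
Hence $\phi_r(\mathrm{Fil}^r\mathfrak M_j)$ also spans $\mathfrak M_{j+1}$.

Finally, $Ne_{2,j}=0$ and
$$Ne_{1,j}=\Theta_j^{-1}\big(1+\delta_{j-1}'(\gamma)\,N\gamma/p\big)\,e_{2,j}.$$
This lies in $\mathfrak M_j$, by (5) and $v(\Theta_j)\le0$. So $\mathfrak M$ is stable under $N$. ∎

**Remark.** The proof did not need the values $\delta(0)$ appearing in (2), but the linear forms of Lemma 1 give them quickly. Write $H_i=1+\frac12+\dots+\frac1i$. Apply the form attached to $q(w)=\prod_{i=1}^d(w-i)\prod_{i=1}^{d'}(w-i)$ to $R\equiv LP$. This gives
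$$\sigma_0(0)=q'(0)/q(0)=-H_d-H_{d'}.$$
For low and high types we have $\delta=\sigma_0$, except when $n=2m$ and $k\in\{m+\frac12,m+1\}$. In that case put $U=P-R/x$ and $H=H_m+H_{m-1}$, and use subscripts for coefficients. Apply the forms attached to $(w-m)\prod_{i=1}^{m-1}(w-i)^2$ and $w\prod_{i=1}^{m-1}(w-i)^2$ to $R\equiv LU$. We get $mHU_0+U_m=-mR_0$ and $U_0+mHU_m=mR_m=-mxU_m$. Therefore $\delta(0)=R_0/U_0=-H+1/(m^2(x+H))$.

## 6. A by-product: proof of Theorem B

We adapt Laffaille's iteration on lattices [La]. See [Co] for its interpretation on buildings.

Let $D$ satisfy (1). Put $\varrho_j=\mathfrak L_j$ for $j\notin J_0$, and $\varrho_j=0$ otherwise. Every $\mathcal O$-lattice in $D_j$ has the form $M=\theta\langle\eta_1+y\eta_2,\ \Theta\eta_2\rangle$. Its homothety class corresponds to the disc $B=y+\Theta\mathcal O\subset E$. These discs are the vertices of the Bruhat–Tits tree, each being joined to its *parent* $y+\varpi^{-1}\Theta\mathcal O$. We consider only discs with $T=v(\Theta)\le0$.

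**Step 1: every disc has a type.** Put $n=r_j$, $x=\varrho_j-y$ and $t=v(x)$. We choose $k$ so that $(T,T',t)$ has type $k$, where $T'$ is defined by (A). For $j\in J_0$, take $k=\infty$. Otherwise consider the $n$ intervals
$$(-\infty,1-n],\quad[1-n,2-n],\quad\dots,\quad[-1,0].$$

- If $T\le t$, the types $\frac12,1,\dots,\frac n2$ apply when $T$ lies in these respective intervals.
- If $t<T\le t+n$, the types $n,n-\frac12,\dots,\frac{n+1}2$ apply when $2t-T$ lies in these respective intervals.
- If $T>t+n$, the type $n+\frac12$ applies.

At a common endpoint, choose the smaller $k$. Since $\min(t,T)$ does not depend on the centre $y\in B$, neither does this choice.

**Step 2: a fixed disc.** Define
$$\Phi_j(M)=\phi_n\big(\mathrm{Fil}^n(S\otimes M)\big)\big|_{u=0}\ \subset\ D_{j+1}.$$
Apply Proposition 3 with $g=0$, using any type that applies. Since $\gamma|_{u=0}\in p\mathcal O$, it shows that $\Phi_j(M)$ is a lattice whose disc is
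$$\psi_j(y)+p^{T'}\mathcal O,\qquad\text{where}\quad\psi_j(y)=(\varrho_j+\delta(0))/p.\tag{12}$$
It also shows that $\Phi_j$ changes the volume $v(\theta^2\Theta)$ by $2v(\lambda)+1-r_j$.

So $\Phi=\Phi_{f-1}\cdots\Phi_0$ preserves volumes, by (1). By definition it preserves inclusions and commutes with scalars. Hence it sends adjacent discs to adjacent discs, and moves every disc an even distance.

Let $B^*=p^T\mathcal O$ with $T\ll0$. As we apply $\Phi_0,\dots,\Phi_{f-1}$ to $B^*$, the discs remain large and contain $0$. Only the types $\frac12$ and $\infty$ occur, and they change $T$ by $r_j-1$ and $-r_j-1$ respectively. By (1), $\Phi B^*\subset B^*$.

Suppose that $\Phi B\subsetneq B$, and let $B'$ be the child of $B$ containing $\Phi B$. By parity, $\Phi B\subsetneq B'$. Since $\Phi B'$ is adjacent to $\Phi B$, it follows that $\Phi B'\subset B'$. Descend in this way from $B^*$. The descent must stop, because all the discs reached have $T\le0$. We obtain a fixed disc $B_0$ which either equals $B^*$ or has a parent that is not fixed.

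**Step 3: a fixed centre.** Put $B_{j+1}=\Phi_jB_j$, and let $k_j$ and $T_j$ be the type and the value of $T$ for $B_j$. By (12), $\psi_j$ maps $B_j$ into $B_{j+1}$. Rescale the metrics so that every $B_j$ has diameter one. There are three cases.

- For degenerate types, $\psi_j(y)=y/p$ and $T'=T-n-1$. So $\psi_j$ is a strict contraction.
- For the types with $l=d+1$, we have $\delta=\sigma_0$, so $\psi_j$ is constant.
- Otherwise $n=2m$, $k_j\in\{m+\frac12,m+1\}$ and $\delta=\sigma_{1/x}$. By (8) and (A),
$$v(\psi_j(y_1)-\psi_j(y_2))\ge v(y_1-y_2)-2t-1=v(y_1-y_2)-T-sT'.$$
For $k_j=m+\frac12$, this says that $\psi_j$ is non-expanding. For $k_j=m+1$, our endpoint convention gives $T'<0$, so $\psi_j$ is a strict contraction.

Thus $\psi_{f-1}\cdots\psi_0$ is a strict contraction of $B_0$, unless every $r_j$ is even and every $k_j$ equals $(r_j+1)/2$.

Suppose this exceptional case occurs, and write $t_j$ for the value of $t$ on $B_j$. Then $B_0\ne B^*$, and $t_j<T_j$ and $T_{j+1}=T_j-2t_j-1$ for all $j$. Lower every $T_j$ by $v(\varpi)$. The equations persist. We still have $t_j\le T_j$, and therefore $T_{j+1}\ge-t_j-1>-1$. So the same types apply, and (12) shows that the parent of $B_0$ is fixed. This is a contradiction.

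By the contraction principle, there are $y_j\in B_j$ with $y_{j+1}=\psi_j(y_j)$ for all $j$. Put $x_j=\varrho_j-y_j$ and $\Theta_j=p^{T_j}$. By (1), we can choose $\Lambda_j$ with the required valuations and with product $\lambda^f$. This is a datum. The relations $y_{j+1}=\psi_j(y_j)$ are exactly (2), so its filtered module is $D(\lambda,\mathfrak L)$. ∎
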